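\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thms}{Theorem}
\renewcommand{\thethms}{\Alph{thms}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{condone}{Condition (A1)}
\newtheorem*{condtwo}{Condition (A2)}
\newtheorem*{condB}{Condition (B)}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar\partial_b}
\newcommand{\Levi}{\mathcal{L}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Simultaneous embedding and filling]{Simultaneous embedding and filling for CR families of three-dimensional CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32V30, 32G07, 32W10}

\begin{abstract}
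We study families of compact strictly pseudoconvex CR manifolds that arise as the level sets of a single CR function on an abstract pseudoconvex CR manifold $X$. Huang, Luk and Yau solved the simultaneous embedding and filling problem when $X$ is strictly pseudoconvex and the leaves have dimension at least five. We settle the remaining case of three-dimensional leaves: either at most countably many leaves are embeddable, or $X$ embeds in $\C^6$ and bounds a normal Stein space. In the second case every smooth CR function on a leaf extends to $X$, apart from finitely many obstructions on each of a discrete set of leaves. In every dimension we need $X$ to be only weakly pseudoconvex. Examples show that both alternatives occur.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns compact CR manifolds that vary with a complex parameter, and the problem of embedding and filling all of them at once. Throughout, $X$ is a smooth abstract CR manifold of hypersurface type and dimension $2n+1$, $n\ge2$, and $w\colon X\to\Delta$ is a smooth CR function with values in the unit disc. We assume the following.

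\begin{condone}
The map $w$ is a proper submersion onto $\Delta$, and its leaves $M_a=w^{-1}(a)$ are connected.
\end{condone}

\begin{condtwo}
The Levi form of $X$ is positive semidefinite, and its restriction to each leaf is positive definite.
\end{condtwo}

When $X$ is strictly pseudoconvex, this is a CR family in the sense of Huang, Luk and Yau \cite{HLY}. The basic example is the family of links in a deformation of an isolated singularity.

A single compact strictly pseudoconvex manifold of dimension at least five embeds in some $\C^N$ by a theorem of Boutet de Monvel \cite{BdM}, and it then bounds a variety by Harvey and Lawson \cite{HL}. Tanaka \cite{Tanaka} showed that embeddings persist in smooth families whose first Kohn--Rossi cohomology has constant dimension. For $n\ge3$ and $X$ strictly pseudoconvex, Huang, Luk and Yau proved that $X$ bounds a Stein space fibred over $\Delta$, and they obtained embeddings of the leaves that are CR on the total space. Their proof rests on Catlin's extension of CR structures \cite{Catlin} and on the theory of convex-concave families due to Siu and Ling (see \cite{Ling}). The first requires three positive Levi eigenvalues and the second requires fibres of complex dimension at least three. The case $n=2$ was left open.

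Three-dimensional leaves behave quite differently. They need not be embeddable \cite{Rossi}. Their first Kohn--Rossi group is infinite dimensional, and nonzero eigenvalues of the Kohn Laplacian may accumulate at zero \cite{BE}. Embeddings in $\C^2$ are stable under embeddable perturbations \cite{Lempert}, but general embeddings are not \cite{CL}. Epstein \cite{Epstein} measured this instability by a relative index, and used it to study the embeddable structures on a fixed contact manifold. A deformation tensor depending holomorphically on $w$ gives a family satisfying (A1) and (A2) whose transverse Cauchy--Riemann operator is just $\partial_{\bar w}$. In a general family that operator also contains a complex vector field along the leaves, so analytic perturbation theory does not apply directly.

Our starting point is Hladky's treatment \cite{Hladky} of the $\db$-Neumann problem on domains foliated by the level sets of a CR function. He splits $\db$ into an operator on the compact leaves, for which global estimates are available, and a transverse operator, and then estimates on all leaves simultaneously even though their cohomology may jump. We use this splitting to construct CR functions. Since three-dimensional leaves may fail to embed, one further condition is needed.

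\begin{condB}
Either $n\ge3$, or $n=2$ and uncountably many leaves are embeddable.
\end{condB}

Our main result is the following. No local embeddability of $X$ is assumed.

\begin{thms}\label{A}
If (A1), (A2) and (B) hold, there is a smooth CR map $F\colon X\to\C^{2n+1}$ such that $(F,w)$ is a proper CR embedding of $X$ into $\C^{2n+1}\times\Delta$.

In particular, for a family of three-dimensional leaves satisfying (A1) and (A2), either at most countably many leaves are embeddable, or $X$ itself is embeddable.
\end{thms}

We can also say exactly which CR functions on a leaf come from $X$.

\begin{thms}\label{B}
If (A1), (A2) and (B) hold, there is a closed discrete set $J\subset\Delta$ with the following properties.
\begin{enumerate}
\item[(a)] For $a\notin J$, every smooth CR function on $M_a$ extends to a smooth CR function on $X$.
\item[(b)] For every $a\in\Delta$, the smooth CR functions on $M_a$ that extend form a subspace of finite codimension. A smooth CR function lies in this subspace if and only if it is an $L^2$ limit of CR functions on leaves $M_{a_j}$, where $a_j\to a$ and $a_j\ne a$.
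\end{enumerate}
\end{thms}

The limit in (b) is taken in a smooth trivialization of the family. It follows that for $a\notin J$ every CR embedding of $M_a$ in $\C^N$ extends to a CR embedding of a neighborhood of $M_a$ in $\C^N\times\Delta$. The next theorem solves the filling problem.

\begin{thms}\label{C}
If (A1), (A2) and (B) hold, there is a normal Stein space $\widehat X$ of dimension $n+1$ with smooth boundary $X$. That is, near $X$ the space $\widehat X\cup X$ is a complex manifold with boundary inducing the given CR structure. The function $w$ extends to a proper map $\widehat X\cup X\to\Delta$ that is holomorphic on $\widehat X$.
\end{thms}

For $n\ge3$ these theorems remove the strict pseudoconvexity of $X$ assumed in \cite{HLY}. For $n=2$ we can combine them with Lempert's stability theorem.

\begin{thms}\label{D}
Suppose $n=2$ and (A1), (A2) and (B) hold. Every CR embedding $M_a\to\C^2$ extends to a smooth CR map $F\colon X\to\C^2$, and $(F,w)$ embeds a neighborhood of $M_a$ as a real hypersurface in $\C^3$.
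\end{thms}

Finally, the hypotheses and the exceptional set cannot be omitted.

\begin{thms}\label{E}
Let $n=2$.
\begin{enumerate}
\item[(a)] For every holomorphic $h\colon\Delta\to\Delta$ there is a strictly pseudoconvex family in which $M_a$ is embeddable if and only if $h(a)=0$.
\item[(b)] There is a strictly pseudoconvex family with all leaves embeddable and with a smooth CR function on $M_0$ that does not extend.
\item[(c)] There is a real hypersurface $X\subset\C^2\times\Delta$ satisfying (A1), whose leaves are round spheres, such that the extendable CR functions have infinite codimension on every leaf.
\end{enumerate}
\end{thms}

We do not decide whether the countable set in Theorem~\ref{A} can accumulate inside $\Delta$.

The main step in the proofs concerns the low spectral subspaces of the leafwise Kohn Laplacians. For $n=2$ they form two bundles of infinite rank over a small disc, one in degree $0$ and one in degree $1$. The transverse estimate gives holomorphic sections through every smooth vector of the first bundle and of the dual of the second. In terms of these sections the leafwise $\db$ becomes an infinite matrix of holomorphic functions of $w$, and this matrix has finite rank on embeddable leaves. Its minors then control both embeddability and the jumps of the Szeg\H{o} projection.

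Several ingredients come from elsewhere. Lemma~\ref{basic} is a weighted form of the degree zero case of Hladky's transverse basic estimate. The use of large weights to obtain smooth solutions is due to Kohn \cite{K73}, and the positivity behind the estimate is analogous to Berndtsson's theorem on direct images \cite{Berndtsson}. Low spectral subspaces were used for elliptic families by Quillen \cite{Quillen}. The argument with minors is modelled on the classical proofs of meromorphic extension by Hankel determinants.

\section{Basic Definitions}

Let $\theta$ be a nonvanishing real $1$-form annihilating $T^{1,0}X$, chosen so that the Levi form
\[
\Levi(Z,W)=i\theta([Z,\bar W])
\]
is positive semidefinite. Since $dw$ annihilates $T^{0,1}X$ and $dw\wedge d\bar w\ne0$, the restriction of $dw$ to $T^{1,0}X$ is nowhere zero. Its kernel is the CR structure $T^{1,0}M_w$ of the leaves, and has rank $m=n-1$. We use $w$ also for the variable in $\Delta$, and write $X_U=w^{-1}(U)$.

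A vector field is \emph{horizontal} if it is a section of $T^{1,0}M_w\oplus T^{0,1}M_w$. A first order operator is horizontal if it differentiates only along horizontal fields. A CR manifold is \emph{embeddable} if it has a smooth embedding in some $\C^N$ by CR functions. For hypersurface type such an embedding is a CR diffeomorphism onto its image, because the CR dimension cannot increase.

By Ehresmann's theorem we may identify $X$ with $M\times\Delta$ as a smooth manifold over $\Delta$. The bundles $\Lambda^q(T^{0,1}M_w)^*$ carry the Levi metric, and we identify them isometrically with fixed Hermitian bundles over $M$. Their sections will be called forms of degree $q$. We fix a smooth positive density on $M$ and use Lebesgue measure on $\Delta$. The inner product $(\cdot,\cdot)$ and the norm $\|\cdot\|$ of $L^2(M)$ are then independent of $w$.

Let $\Lambda=(1+\text{Laplacian})^{1/2}$, for a fixed connection Laplacian on $M$ in each degree. The Sobolev space $H^s=H^s(M)$ has norm $\|u\|_s=\|\Lambda^su\|$. The symbol $\lesssim$ denotes inequality up to a constant that may depend on the Sobolev exponents, but is locally uniform in $w$.

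\begin{defn}
A family $A=(A_w)_{w\in U}$ of operators on $M$ is \emph{smooth} if, for each $k$ and each $U'\Subset U$, there is $\mu$ such that $w\mapsto A_w$ is a $C^k$ map from $U'$ to the bounded operators $H^{s+\mu}\to H^s$, for every real $s$. It is \emph{smoothing} if its Schwartz kernel is smooth on $M\times M\times U$.
\end{defn}

Smooth families act on smooth forms and on distributions over $X_U$. They are closed under products, adjoints and differentiation in $w$ and $\bar w$. By Lemma~\ref{smoothing}, the smoothing families form a two-sided ideal among them.

We write $L$ for the operator $\db$ of the leaves, $L^*$ for its formal adjoint, and
\[
Q=L+L^*.
\]
On each leaf $Q$ is a symmetric first order operator on a closed manifold, so it is essentially self-adjoint. Its square is the Kohn Laplacian of the leaf and preserves degrees. The Szeg\H{o} projection $\Pi_w$ is the orthogonal projection onto the $L^2$ functions annihilated by $L_w$.

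\section{Decomposition of the Cauchy--Riemann operator}

As in \cite{Hladky}, we complete the CR structure of the leaves by its Levi orthogonal complement. By (A2) there is a unique section $Y$ of $T^{1,0}X$ such that
\[
Yw=1,\qquad \Levi(Y,Z)=0\quad\text{for all } Z\in T^{1,0}M_w .
\]
Moreover $Y\bar w=0$ and $c:=\Levi(Y,Y)\ge0$.

\begin{lem}\label{brackets}
Let $Z$ be a section of $T^{1,0}M_w$. Then $[\bar Y,\bar Z]$ is a section of $T^{0,1}M_w$, the field $[Y,\bar Z]$ is horizontal, and $[Y,\bar Y]$ is tangent to the leaves.
\end{lem}

\begin{proof}
Each of $Y,\bar Y,\bar Z$ sends $w$ and $\bar w$ to constants, so all three brackets are tangent to the leaves. The first lies in $T^{0,1}X$ by integrability. The second is annihilated by $\theta$ because $\Levi(Y,Z)=0$.
\end{proof}

We define the transverse operator $D$ on functions $u$ and on forms $\alpha$ of degree one by
\[
Du=\bar Yu,\qquad (D\alpha)(\bar Z)=\bar Y\big(\alpha(\bar Z)\big)-\alpha([\bar Y,\bar Z]).
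\]
In our trivialization
\[
D=\partial_{\bar w}+W,\qquad D^*=-\partial_w+W^*,
\]
where $W$ is a smooth family of first order differential operators on $M$. In a local frame, $D$ and $D^*$ equal $\bar Y$ and $-Y$ up to terms of order zero.

\begin{lem}\label{D-lemma}
\hfill
\begin{enumerate}
\item[(a)] A function $u$ on $X$ is CR if and only if $Lu=0$ and $Du=0$.
\item[(b)] $DL=LD$ on functions, and $D^*L^*=L^*D^*$ on forms of degree one.
\item[(c)] $\partial_{\bar w}(u,v)=(Du,v)-(u,D^*v)$ in degrees $0$ and $1$.
\item[(d)] The commutator $[L,D^*]$ on functions and the commutator $[L^*,D]$ on forms of degree one are horizontal first order operators.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (c) are immediate. For (b), we have
\[
(DLu)(\bar Z)=\bar Y\bar Zu-[\bar Y,\bar Z]u=\bar Z\bar Yu,
\]
and the second identity is the adjoint of the first. In a local frame $Z_j$ of $T^{1,0}M_w$, the operator $[L,D^*]$ differentiates only along the fields $[Y,\bar Z_j]$ and $\bar Z_j$, which are horizontal. Its adjoint is $-[L^*,D]$. This proves (d).
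\end{proof}

\begin{lem}\label{horizontal}
If $H$ is a scalar horizontal first order operator and $u\in C^\infty(M)$, then
\[
|(Hu,u)|\lesssim\|Lu\|^2+\|u\|^2,\qquad
\|Hu\|_{s-1/2}\lesssim\|Lu\|_{s-1/2}+\|u\|_s .
\]
\end{lem}

\begin{proof}
Only the case of a $(1,0)$ field $H=Z$ needs an argument. Since $Z^*=-\bar Z$ up to order zero, the first inequality follows by integration by parts. Next,
\[
\|Zf\|^2=\|Z^*f\|^2+([Z^*,Z]f,f)\lesssim\|Lf\|^2+\|f\|_{1/2}^2,
\]
because the commutator has order one. Apply this to $f=\Lambda^{s-1/2}u$.
\end{proof}

\section{Analysis on the foliation}

In this section we replace the Szeg\H{o} projections, which need not be continuous in $w$, by slightly larger projections that are smooth in $w$. We start from a consequence of Kohn's microlocal estimates \cite{K85}.

\begin{lem}\label{kohn}
Let $s,N$ be real and let $u$ be a distributional form on a leaf. If $Q^2u\in H^s$, then $Qu\in H^{s+1/2}$ and
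\begin{equation}\label{key}
\|Qu\|_{s+1/2}\lesssim\|Q^2u\|_s+\|u\|_{-N}.
\end{equation}
If $u$ has degree $q$ with $0<q<m$, then also $\|u\|_{s+1/2}\lesssim\|Qu\|_s+\|u\|_{-N}$.
\end{lem}

\begin{proof}
We recall the argument, to make clear that the constants are locally uniform in $w$. We may assume that $u$ has pure degree $q$. Suppose first that $u$ is smooth. Let $T$ be a real field tangent to the leaves with $\theta(T)=1$, acting on forms through a connection. In a local orthonormal frame, and modulo horizontal first order operators,
\[
Q^2=-\sum_jZ_j\bar Z_j-iqT=-\sum_j\bar Z_jZ_j+i(m-q)T.
\]
Integration by parts gives
\begin{equation}\label{energy}
q\re(-iTu,u)\lesssim\|Qu\|^2+\|u\|^2,\qquad
(m-q)\re(iTu,u)\lesssim\|Qu\|^2+\|u\|^2 .
\end{equation}
The operator $Q$ is elliptic off the two half-line bundles $\Sigma^\pm$ spanned by $\pm\theta$, and the symbol of $\mp iT$ is positive on $\Sigma^\pm$. For $w$ near a given point, write $I=A^++A^-$, where $A^\pm$ is a pseudodifferential operator of order zero that preserves degrees, is independent of $w$, and is microsupported away from $\Sigma^\mp$. Commutators with $A^\pm$ are microsupported where $Q$ is elliptic, so they are controlled by elliptic estimates.

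Call $(A^+,q)$ good if $q>0$, and $(A^-,q)$ good if $q<m$. For a good pair put $v=A^\pm u$. Then \eqref{energy} applied to $\Lambda^sv$, together with G\aa rding's inequality, ellipticity off $\Sigma^\pm$ and interpolation, gives Kohn's estimate
\begin{equation}\label{good}
\|v\|_{s+1/2}\lesssim\|Qv\|_s+\|u\|_{-N}.
\end{equation}
If $0<q<m$ both pairs are good, and the last assertion follows. Next,
\[
\|Qv\|_{s+1/2}^2=(\Lambda^{2s+1}Qv,Qv)
\lesssim\|v\|_{s+1}\|Q^2v\|_s+\|v\|_{s+1/2}\|Qv\|_{s+1/2}.
\]
We use \eqref{good} with $s+1/2$ in place of $s$ and absorb the lower order term by interpolation. For a good pair this yields
\[
\|A^\pm Qu\|_{s+1/2}\lesssim\|Q^2u\|_s+\|u\|_{-N}.
\]
The remaining pairs are $(A^+,0)$ and $(A^-,m)$. In these cases $Qu$ has pure degree $1$ or $m-1$ respectively, for which the pair is good. So \eqref{good} applied to $Qu$ gives the same bound. Adding the two bounds proves \eqref{key}. The statement for distributions follows in the usual way, by replacing the powers of $\Lambda$ with the regularized operators of Lemma~\ref{regularize}.
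\end{proof}

\begin{defn}\label{admissible}
A smooth family $S$ of orthogonal projections on forms of a fixed degree is \emph{admissible} if $QS$ is smoothing and, for all $s$ and $N$ and all smooth $u$,
\begin{equation}\label{adm}
\|(I-S)u\|_{s+1/2}\lesssim\|Qu\|_s+\|u\|_{-N}.
\end{equation}
\end{defn}

\begin{prop}\label{spectral}
For each $a\in\Delta$ there are a disc $U$ centred at $a$ and $\varepsilon>0$ with the following properties. Let $S_w$ be the spectral projection of $Q_w$ for the interval $[-\varepsilon,\varepsilon]$.
\begin{enumerate}
\item[(a)] $S$ preserves degrees and commutes with $L$ and $L^*$. Its part $S^q$ in each degree $q$ is admissible over $U$.
\item[(b)] If $n=2$, $w\in U$ and $M_w$ is embeddable, then $L_wS_w^0$ has finite rank.
\item[(c)] If $n\ge3$, then $S^1$ is smoothing.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $u$ lies in the spectral subspace of $Q_w$ for a fixed bounded interval. Then $\|Q^ju\|\lesssim\|u\|$ for every $j$. For $j\ge1$, Lemma~\ref{kohn} gives $\|Q^ju\|_{s+1/2}\lesssim\|Q^{j+1}u\|_s+\|u\|$. Descending from a large value of $j$, we obtain
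\begin{equation}\label{low}
\|Qu\|_s\lesssim\|u\|\qquad\text{for every }s.
\end{equation}
By Rellich's lemma, the spectral subspace of any compact subset of $\mathbb R\setminus\{0\}$ is finite dimensional. So the nonzero spectrum consists of isolated eigenvalues of finite multiplicity, as in \cite{BE}.

Choose $\varepsilon>0$ so that $\pm\varepsilon$ are not eigenvalues of $Q_a$. The spectrum of $Q_w$ then stays a fixed distance from $\pm\varepsilon$ for $w$ in a small disc $U$. Otherwise \eqref{low} would give unit eigenforms on nearby leaves converging smoothly to an eigenform of $Q_a$ with eigenvalue $\pm\varepsilon$.

For $|\zeta|=\varepsilon$ the resolvent $R_w(\zeta)=(Q_w-\zeta)^{-1}$ is therefore uniformly bounded on $L^2$. If $u=R_w(\zeta)f$, then
\[
\zeta u=Qu-f,\qquad Q^2u=\zeta^2u+\zeta f+Qf .
\]
Lemma~\ref{kohn} gives $\|u\|_{s+1/2}\lesssim\|u\|_s+\|f\|_{s+1}$. By iteration and duality, $R_w(\zeta)$ is bounded from $H^{s+1}$ to $H^s$ for all real $s$, uniformly in $\zeta$ and locally uniformly in $w$. Repeated use of the identity $R_w-R_{w'}=R_w(Q_{w'}-Q_w)R_{w'}$ shows that the resolvent is a smooth family. Hence so are
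\[
S=-\frac1{2\pi i}\oint_{|\zeta|=\varepsilon}R(\zeta)\,d\zeta,\qquad
G=\frac1{2\pi i}\oint_{|\zeta|=\varepsilon}R(\zeta)\,\frac{d\zeta}{\zeta},
\]
and $QG=I-S$. Since $S$ is a function of $Q^2$, it preserves degrees. It commutes with $Q$, and therefore with $L$ and $L^*$.

By \eqref{low}, the self-adjoint operator $QS$ maps $L^2$ to every $H^s$. By duality and interpolation it maps $H^{-s}$ to $H^s$ for all $s$, so it is smoothing by Lemma~\ref{smoothing}. Applying \eqref{key} to $Gu$, and using $Q^2Gu=Qu-QSu$, gives \eqref{adm}. This proves (a).

On a compact embeddable strictly pseudoconvex three-manifold, $\db$ has closed range in $L^2$ (Kohn \cite{K86}; see also \cite{BE}). In case (b) the range of $S_w^0$ is thus the sum of $\ker L_w$ and finitely many finite dimensional eigenspaces. Part (c) follows from the last assertion of Lemma~\ref{kohn}, applied to $S^1u$, and Lemma~\ref{smoothing}.
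\end{proof}

\section{Transverse estimates and solvability}\label{transverse}

In this section $U\subset\Delta$ is a disc and $S$ is any admissible family of projections on functions over $U$. We translate the coordinate so that $U$ is centred at $0$. Our aim is to solve the equation $SDu=f$ within the range of $S$. Integrals without a stated domain are taken over $U$.

\begin{lem}\label{basic}
For each compact $K\subset U$ there is a constant $C$ such that
\[
t\int\|v\|^2e^{t|w|^2}\le C\int\big(\|D^*v\|^2+\|Lv\|^2+\|v\|^2\big)e^{t|w|^2}
\]
for all $t\ge0$ and all functions $v\in H^1(X)$ supported in $X_K$.
\end{lem}

\begin{proof}
By density we may take $v$ smooth. Put $f=e^{t|w|^2/2}v$ and $A=D^*+t\bar w/2$, so that $Af=e^{t|w|^2/2}D^*v$. Then $A^*=D+tw/2$ and
\[
[A^*,A]=t+[Y,\bar Y]+b,
\]
where $b$ is a smooth function independent of $t$. Hence
\begin{equation}\label{comm}
\int\|Af\|^2\ge\int\Big((t-C)\|f\|^2+\re([Y,\bar Y]f,f)\Big).
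\end{equation}
Choose finitely many sections $Z_j$ of $T^{1,0}M_w$ with $\sum_j\Levi(Z_j,Z_j)=1$ near $X_K$. The field $[Y,\bar Y]-c\sum_j[Z_j,\bar Z_j]$ is tangent to the leaves and annihilated by $\theta$, so it is horizontal. Integrating by parts on each leaf, we find a horizontal operator $H$ with
\[
([Y,\bar Y]f,f)=\sum_j\int_Mc\,\big(|Z_jf|^2-|\bar Z_jf|^2\big)+(Hf,f).
\]
Since $c\ge0$, Lemma~\ref{horizontal} shows that the real part is at least $-C(\|Lf\|^2+\|f\|^2)$. Insert this in \eqref{comm}, and note that the weight commutes with $L$.
\end{proof}

The operator $D^*$ does not preserve the range of $S$. The defect is
\[
B=(I-S)D^*S=(I-S)[D^*,S].
\]
The second expression shows that $B$ is a smooth family of operators on $M$. Our choice of $Y$ makes it an operator of order zero.

\begin{lem}\label{orderzero}
For every real $s$, the operators $S_w$ and $B_w$ are bounded on $H^s$, locally uniformly in $w$.
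\end{lem}

\begin{proof}
Let $u\in C^\infty(M)$ and $v=Su$. Since $Lv=LSv$ and $LS$ is smoothing, \eqref{adm} gives
\[
\|(I-S)\Lambda^{2s}v\|_{-s}\lesssim
\|\Lambda^{2s}Lv+[L,\Lambda^{2s}]v\|_{-s-1/2}+\|v\|_s\lesssim\|v\|_s .
\]
Therefore $\|v\|_s^2=(u,S\Lambda^{2s}v)\lesssim\|u\|_s\|v\|_s$, and $S$ is bounded on $H^s$.

Now regard $v=Su$ as a smooth function on $X_U$. We have $Bu=Bv=(I-S)D^*v$, and
\[
LBv=[L,D^*]v+[D^*,LS]v .
\]
The family $[D^*,LS]$ is smoothing, and $[L,D^*]$ is horizontal by Lemma~\ref{D-lemma}. Lemma~\ref{horizontal} therefore gives $\|LBv\|_{s-1/2}\lesssim\|v\|_s$. Since $SBv=0$, we may apply \eqref{adm} with $N$ large to get
\[
\|Bu\|_s\lesssim\|LBv\|_{s-1/2}+\|Bv\|_{-N}\lesssim\|v\|_s\lesssim\|u\|_s. \qedhere
\]
\end{proof}

\begin{lem}\label{dual}
Let $K\subset U$ be a closed disc centred at $0$, and let $s$ be real. Suppose that $v$ has compact support, belongs to $L^2(U;H^{-N})$ for some $N$, and satisfies $Sv=v$. If $g=SD^*v$ belongs to $L^2(U;H^{-s})$ and is supported over $K$, then $v$ is supported over $K$ and
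\[
\int\|v\|_{-s}^2\le C\int\|g\|_{-s}^2,
\]
where $C$ depends only on $K$ and $s$.
\end{lem}

\begin{proof}
We may assume $N\ge s$. The equation $D^*v=g+Bv$ shows that $\partial_wv\in L^2(U;H^{-N-1})$. As $v$ has compact support, the same holds for $\partial_{\bar w}v$. For $\delta>0$ put
\[
\Lambda_\delta=(\Lambda^s+\delta\Lambda^{N+1})^{-1},\qquad f=\Lambda_\delta v.
\]
Then $f\in H^1(X)$, and
\[
D^*f=\Lambda_\delta(g+Bv)+[W^*,\Lambda_\delta]v,\qquad
Lf=\Lambda_\delta LSv+[L,\Lambda_\delta]v .
\]
By Lemmas~\ref{orderzero} and~\ref{regularize}, $\|D^*f\|+\|Lf\|\lesssim\|g\|_{-s}+\|f\|$ for almost every $w$, uniformly in $\delta$. Apply Lemma~\ref{basic}, absorb the terms containing $\|f\|$, and let $\delta\to0$. For all large $t$ we obtain
\begin{equation}\label{carleman}
t\int\|v\|_{-s}^2e^{t|w|^2}\le C\int\|g\|_{-s}^2e^{t|w|^2}.
\end{equation}
At this stage $C$ and the lower bound for $t$ may depend on $N$ and on the support of $v$. However, \eqref{carleman} shows that $v\in L^2(U;H^{-s})$, and letting $t\to\infty$ shows that $v$ vanishes outside $X_K$. We may therefore repeat the argument with $N=s$ and with the fixed set $K$. A single value of $t$ then gives the stated estimate.
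\end{proof}

\begin{thm}\label{solve}
Let $S$ be an admissible family on functions over a disc $U$.
\begin{enumerate}
\item[(a)] If $f\in C^\infty(X_U)$ and $Sf=f$, there is $u\in C^\infty(X_U)$ with $Su=u$ and $SDu=f$.
\item[(b)] If $b\in U$ and $u_0$ is a smooth element of $\ran S_b$, there is $u\in C^\infty(X_U)$ with $Su=u$, $SDu=0$ and $u|_{M_b}=u_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\nabla=SD$. Consider the Fr\'echet spaces
\[
\mathcal F=\Big\{u\in\bigcap_sL^2_{\rm loc}(U;H^s):Su=u\Big\},\qquad
\mathcal E=\{u\in\mathcal F:\nabla u\in\mathcal F\},
\]
the second with the graph topology. We verify the criterion of Theorem~\ref{surjective} for $\nabla\colon\mathcal E\to\mathcal F$.

Every continuous functional on $\mathcal F$ has the form $f\mapsto\int(f,v)$, where $v=Sv$ has compact support and lies in some $L^2(U;H^{-N})$. By the Hahn--Banach theorem, the members of an equicontinuous subset of $\mathcal E'$ have the form
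\begin{equation}\label{functional}
u\longmapsto\int(u,g_0)+\int(\nabla u,g_1),
\end{equation}
where $g_0,g_1$ are supported over a fixed closed disc $K$ centred at $0$ and are bounded in a fixed space $L^2(U;H^{-s})$. By Lemma~\ref{orderzero} we may take $g_i=Sg_i$.

Suppose that $u\mapsto\int(\nabla u,v)$ equals \eqref{functional}. Testing on $u=S\varphi$ with $\varphi\in C_0^\infty(X_U)$ gives $SD^*(v-g_1)=g_0$. By Lemma~\ref{dual}, $v$ is supported over $K$ and lies in a fixed bounded subset of $L^2(U;H^{-s})$. Such functionals form an equicontinuous set. Hence $\nabla$ is onto.

If $u\in\mathcal E$ and $\nabla u=f$, then
\[
\partial_{\bar w}u=f-Wu+(I-S)[D,S]u .
\]
The operators acting on $u$ on the right are smooth families. If $f$ is smooth, interior regularity for $\partial_{\bar w}$ shows by induction on $k$ that $u\in H^k_{\rm loc}(U;H^s)$ for all $k$ and $s$. This proves (a).

For (b), extend $u_0$ independently of $w$ and put $u_1=Su_0$. The formal series
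\[
\sum_{k\ge0}\frac{(-1)^k}{k!}(\bar w-\bar b)^k\,\nabla^ku_1
\]
is annihilated by $\nabla$. Sum it by Borel's method, with cutoff functions depending only on $w$. This gives a smooth function $u_2=Su_2$ such that $u_2|_{M_b}=u_0$ and $\nabla u_2$ vanishes to infinite order on $M_b$. By (a) there is a smooth $u_3=Su_3$ with $\nabla u_3=(w-b)^{-1}\nabla u_2$. Take $u=u_2-(w-b)u_3$.
\end{proof}

For three-dimensional leaves the same theory applies in degree one, with the transverse operator replaced by its adjoint.

\begin{prop}\label{conjugate}
Let $n=2$, and let $S$ be an admissible family on forms of degree one over a disc $U$. Then Theorem~\ref{solve} holds with $D^*$ in place of $D$.
\end{prop}

\begin{proof}
A form of degree one is locally a single function. Up to terms of order zero, the operators $Q=L^*$, $D^*$ and $D$ act on it as $-Z$, $-Y$ and $\bar Y$, where $Z$ spans $T^{1,0}M_w$. Up to sign, these are the complex conjugates of the principal parts of $L$, $D$ and $D^*$ on functions.

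Using a partition of unity, apply Lemmas~\ref{horizontal} and~\ref{basic} to the conjugated coefficients. This gives both lemmas in degree one, with $L^*$ in place of $L$ and $D$ in place of $D^*$. The commutator $[L^*,D]$ is horizontal by Lemma~\ref{D-lemma}. The remaining proofs of this section use only these facts and admissibility. They apply with $D$ and $D^*$ interchanged, and with $w$ and $\bar w$ interchanged.
\end{proof}

\section{Regularity of the Szeg\H{o} projections}

Fix $a\in\Delta$, and take $U$ and $S$ from Proposition~\ref{spectral}. Let $\mathcal H$ be the space of smooth functions $u$ on $X_U$ with $Su=u$ and $SDu=0$. Let $\mathcal H'$ be the space of smooth forms $\alpha$ of degree one with $S\alpha=\alpha$ and $SD^*\alpha=0$. Put
\[
r(w)=\operatorname{rank}L_wS^0_w\in\{0,1,\dots,\infty\}.
\]

\begin{lem}\label{matrix}
For $u\in\mathcal H$ and $\alpha\in\mathcal H'$, the function $w\mapsto(Lu,\alpha)$ is holomorphic. If $U$ is small enough, $r(w)$ is the supremum of the sizes of those minors
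\begin{equation}\label{minor}
\det\big((Lu_i,\alpha_j)\big)_{1\le i,j\le k},\qquad u_i\in\mathcal H,\quad\alpha_j\in\mathcal H',
\end{equation}
that do not vanish at $w$.
\end{lem}

\begin{proof}
Since $S$ commutes with $L$, Lemma~\ref{D-lemma} gives
\[
\partial_{\bar w}(Lu,\alpha)=(LDu,\alpha)-(Lu,D^*\alpha)
=(LSDu,\alpha)-(Lu,SD^*\alpha)=0 .
\]
For the second statement it suffices to know that the values of $\mathcal H$ and $\mathcal H'$ at $w$ include all smooth elements of $\ran S^0_w$ and $\ran S^1_w$. For $\mathcal H$ this is Theorem~\ref{solve}. For $\mathcal H'$ and $n=2$ it is Proposition~\ref{conjugate}.

If $n\ge3$, then $S^1$ is smoothing, so its ranges form a smooth vector bundle of finite rank. In a frame of this bundle the equation $SD^*\alpha=0$ reads $\partial_wy=A(w)y$ with a smooth matrix $A$. Such a system has a smooth invertible matrix solution near $a$.
\end{proof}

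\begin{prop}\label{alternative}
One of the following holds in a neighborhood of $a$.
\begin{enumerate}
\item[(i)] $n=2$, and at most countably many leaves are embeddable.
\item[(ii)] There is an admissible family $P$ on functions with $LP=0$ and $P_w=\Pi_w$ for $w\ne a$. The range of $P_a$ has finite codimension in the range of $\Pi_a$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that for every $k$ some minor \eqref{minor} of size $k$ is not identically zero. Choose one for each $k$. Outside the union of their zero sets, which is countable, $r(w)=\infty$. Parts (b) and (c) of Proposition~\ref{spectral} then give (i).

Otherwise let $k$ be the largest size of a minor that is not identically zero, so that $r\le k$ on $U$. If $k=0$ we take $P=S^0$. If $k>0$, fix such a minor and put $g_j=L^*\alpha_j$. By Lemma~\ref{D-lemma},
\begin{equation}\label{gj}
Sg_j=g_j,\qquad SD^*g_j=0 .
\end{equation}
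For $w\ne a$ close to $a$ the minor is nonzero, so $\ker L_w$ has codimension $k$ in $\ran S_w^0$. The functions $g_j(w)$ are then independent, and they are orthogonal to $\ker L_w$. Hence
\begin{equation}\label{splitting}
\ran S^0_w=\ker L_w\oplus\operatorname{span}\{g_1(w),\dots,g_k(w)\}
\end{equation}
is an orthogonal decomposition for these $w$.

We now arrange that the $g_j$ are independent at $a$ as well. If they are not, then after a constant linear change we have $g_1|_{M_a}=0$. By \eqref{gj},
\[
\partial_wg_1=(W^*-B)g_1 ,
\]
and so, by induction, $\partial_w^lg_1$ vanishes on $M_a$ for every $l$. The Taylor series of $g_1$ along $M_a$ is therefore divisible by $\bar w-\bar a$. By Borel's theorem, $g_1$ is the sum of a smooth multiple of $\bar w-\bar a$ and a function that is flat on $M_a$. Thus $g_1/(\bar w-\bar a)$ is smooth.

Replace $g_1$ by this quotient. Both \eqref{gj} and \eqref{splitting} remain true. The function $\det((u_i,g_j))$ remains holomorphic, by \eqref{gj} and Lemma~\ref{D-lemma}(c), and its order of vanishing at $a$ drops by one. So the process stops after finitely many steps.

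Let $E_w$ be the orthogonal projection onto the span of the resulting $g_j(w)$. Near $a$ this is a smoothing family of rank $k$. Hence $P=S^0-E$ is admissible. By \eqref{splitting}, $P_w=\Pi_w$ for $w\ne a$, and $LP=0$ everywhere by continuity. Finally,
\[
\ran P_a\subset\ran\Pi_a\subset\ran S_a^0,
\]
and the first space has codimension $k$ in the last.
\end{proof}

The next lemma is Boutet de Monvel's peak function argument \cite{BdM}. It applies to $P_a$ even when $P_a\neq\Pi_a$.

\begin{lem}\label{peak}
If $P$ is an admissible family on functions with $LP=0$, then for each $w$ the smooth elements of $\ran P_w$ separate points and tangent vectors of $M_w$. In particular $M_w$ is embeddable.
\end{lem}

\begin{proof}
Fix $x\in M_w$. By formal integrability and Borel's theorem there is a smooth local embedding $(z_1,\dots,z_n)$ of $M_w$ in $\C^n$, vanishing at $x$, such that each $Lz_j$ vanishes to infinite order at $x$; see \cite{BdM} or \cite[Chapter~12]{CS}. Its image is strictly pseudoconvex at $0$. After a quadratic change of coordinates,
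\[
\operatorname{Im}z_n\ge c_0\operatorname{dist}(\cdot,x)^2,\qquad dz_n\ne0
\]
near $x$, with $c_0>0$. Let $\chi$ be a cutoff supported in this neighborhood and equal to $1$ near $x$. For $h\in\{1,z_1,\dots,z_{n-1}\}$ put $u_\lambda=\chi he^{i\lambda z_n}$.

As $\lambda\to\infty$, every Sobolev norm of $Lu_\lambda$ decreases faster than any power of $\lambda$. Integration by parts along a vector field $\xi$ with $\xi z_n=1$ gives $\|u_\lambda\|_{-N}=O(\lambda^{-N})$ for each positive integer $N$. By \eqref{adm}, $Pu_\lambda-u_\lambda\to0$ in $C^\infty$.

For $h=1$, the function $Pu_\lambda$ therefore tends to $1$ at $x$ and to $0$ at every other point, and $\lambda^{-1}d(Pu_\lambda)\to i\,dz_n$ at $x$. For $h=z_j$ we have $d(Pu_\lambda)\to dz_j$ at $x$. This proves separation. By compactness, finitely many of these CR functions embed $M_w$.
\end{proof}

\begin{thm}\label{szego}
If (A1), (A2) and (B) hold, there are a closed discrete set $J\subset\Delta$ and an admissible family $P$ over all of $\Delta$ such that $LP=0$ and $P_w=\Pi_w$ for $w\notin J$. For $w\in J$, the projection $\Pi_w-P_w$ has finite rank.
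\end{thm}

\begin{proof}
The set of points where alternative (i) of Proposition~\ref{alternative} holds is open, and so is the set where (ii) holds. These sets cover $\Delta$, and they are disjoint by Lemma~\ref{peak}. If the first were all of $\Delta$, then $n=2$ and only countably many leaves would be embeddable, contrary to (B). Since $\Delta$ is connected, (ii) holds everywhere. The local families $P$ are continuous and agree with $\Pi$ off isolated points, so they agree on overlaps.
\end{proof}

\section{Proofs of the theorems}

We begin with the extension theorem, from which the embedding follows.

\begin{proof}[Proof of Theorem~\ref{B}]
Take $P$ and $J$ from Theorem~\ref{szego}. If $u\in C^\infty(X)$ and $Lu=0$, then $Pu=u$ on the leaves over $\Delta\setminus J$, and hence everywhere by continuity. Conversely, $Pu=u$ implies $Lu=0$. In that case $LDu=DLu=0$, so $PDu=Du$. Thus the smooth CR functions on $X$ are exactly the smooth solutions of
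\[
Pu=u,\qquad PDu=0 .
\]
By Theorem~\ref{solve}, applied to $P$ over $\Delta$, their restrictions to $M_a$ are exactly the smooth elements of $\ran P_a$. This proves (a) and the finiteness of the codimension.

An extendable function is the limit of the restrictions of its extension. Conversely, suppose $u_j\to u$ in $L^2(M)$, where $u_j$ is CR on $M_{a_j}$, $a_j\to a$ and $a_j\ne a$. For large $j$ we have $a_j\notin J$, so $P_{a_j}u_j=u_j$. Since $P$ is a smooth family, $P_au=u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\mathcal A$ be the Fr\'echet space of smooth CR functions on $X$. By the preceding proof and Lemma~\ref{peak}, it separates points and tangent vectors on every leaf.

The pairs $(x,y)$ of distinct points in a common leaf form a manifold of dimension $4n$. The unit vectors $\xi$ tangent to the leaves form a manifold of dimension $4n-1$. Let $K$ be a compact subset of either manifold. There is a finite dimensional subspace $\mathcal A_K\subset\mathcal A$ on which the functional $f\mapsto f(x)-f(y)$, respectively $f\mapsto df(\xi)$, is nonzero at every point of $K$.

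Since $2(2n+1)>4n$, parametric transversality shows that any $F\in\mathcal A^{2n+1}$ has arbitrarily small perturbations by elements of $\mathcal A_K^{2n+1}$ for which $F(x)-F(y)$, respectively $dF(\xi)$, has no zero on $K$. This condition on $F$ is also open. By Baire's theorem, some $F\in\mathcal A^{2n+1}$ embeds every leaf. Then $(F,w)$ is an injective immersion, and it is proper because $w$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Theorem~\ref{A} we may regard $X$ as a closed submanifold of $\C^N\times\Delta$, and each $M_w$ as a compact connected maximally complex submanifold of $\C^N$. The theorem of Harvey and Lawson \cite{HL} gives a unique bounded irreducible analytic set $V_w\subset\C^N\setminus M_w$, of dimension $n$ and finite volume, whose boundary as a current is $M_w$ with one of its orientations. By Stokes' theorem the volume of $V_w$ is the integral of a fixed form over $M_w$. This integral never vanishes, so the orientations vary continuously with $w$. Put
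\[
V=\bigcup_{w\in\Delta}V_w\times\{w\}.
\]

\emph{Step 1: $V$ is analytic off $X$.} For a linear map $p\colon\C^N\to\C^n$, write $\tilde p(z,w)=(p(z),w)$. If $(\zeta,w)\notin\tilde p(X)$, the set $V_w\cap p^{-1}(\zeta)$ is compact and analytic, hence finite. Counted with multiplicities, it is a point $\Gamma(\zeta,w)$ of a symmetric power $\Sym^d(\C^N)$. Let $\beta_\zeta$ be the Bochner--Martinelli form on $\C^n$ with pole $\zeta$. For every holomorphic polynomial $g$, Stokes' theorem gives
\begin{equation}\label{trace}
\tau_g(\zeta,w):=\sum_{z\in\Gamma(\zeta,w)}g(z)=\int_{M_w}g\,p^*\beta_\zeta .
\end{equation}
The function $\tau_g$ is smooth, and it is holomorphic in $\zeta$ because it is a trace. The case $g=1$ shows that $d$ is locally constant.

The form $g\,p^*\beta_\zeta\wedge dw$ is closed on $X$ wherever it is defined. Indeed, its differential contains the wedge product of the differentials of $n+2$ CR functions, and these span a space of dimension at most $n+1$. Integrating over the leaves, we find that $\tau_g\,dw$ is closed for fixed $\zeta$. So $\tau_g$ is also holomorphic in $w$.

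Finitely many power sums embed $\Sym^d(\C^N)$ as an affine variety, so $\Gamma$ is holomorphic. Its support, which is the part of $V$ over the complement of $\tilde p(X)$, is therefore an analytic branched cover of pure dimension $n+1$. Since $\dim M_w<2n$, a given point outside $X$ is mapped outside $\tilde p(X)$ for almost every $p$. Hence $V$ is an analytic subset of $(\C^N\times\Delta)\setminus X$. By the maximum principle $V_w$ lies in the convex hull of $M_w$, so $V\cup X$ is proper over $\Delta$.

\emph{Step 2: the structure of $V$ near $X$.} Let $x=(z_0,a)\in X$. For almost every $p$, the restriction of $p$ to $M_a$ is an immersion at $z_0$ and takes the value $p(z_0)$ only there. For a small neighborhood $\Omega$ of $\tilde p(x)$, the map $\tilde p$ then takes $X\cap\tilde p^{-1}(\Omega)$ CR diffeomorphically onto a real hypersurface $H\subset\Omega$. The slices of $H$ are strictly pseudoconvex. Let $\Omega^-$ be the pseudoconvex side, $\Omega^+$ the other side, and $\Gamma^\pm$ the restrictions of $\Gamma$.

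After shrinking $\Omega$, Lewy's extension theorem extends the inverse map $H\to X$ to a holomorphic section $\sigma$ of $\tilde p$ over $\Omega^-$, smooth up to $H$. The continuity principle extends $\Gamma^+$ holomorphically to $\Omega$. Let $V'\subset\tilde p^{-1}(\Omega)$ be the support of this extension. Apply the jump formula for the Bochner--Martinelli integral to \eqref{trace} on each slice. Since a holomorphic function is determined by its boundary values on a piece of hypersurface, we obtain
\[
\Gamma^-=\Gamma^+\pm\sigma\qquad\text{on }\Omega^- .
\]

The sign records whether $M_w$ is oriented as the boundary of its pseudoconvex side, so it is the same at all points of $X$. To find it, take $z_0$ to be a point of $M_a$ farthest from the origin. With the minus sign, the slice $V'_a$ would pass through $z_0$ and lie in the closure of $V_a\cup\sigma(\Omega^-_a)$. Near $z_0$ the set $\sigma(\Omega_a^-)$ is swept out by analytic discs attached to $M_a$. So $|z|^2$ would have a local maximum on $V'_a$ at $z_0$, which is impossible. The sign is therefore plus.

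We claim that
\begin{equation}\label{local}
(V\cup X)\cap\tilde p^{-1}(\Omega)=V'\cup\sigma(\Omega^-\cup H).
\end{equation}
We have proved this over $\Omega\setminus H$. Each side is the closure of its part over $\Omega\setminus H$. On the right this holds because $V'$ is a branched cover. On the left it holds because $V_w$ is irreducible and $p(V_w)$ has interior points, so that $p$ has generic rank $n$ on $V_w$. This proves \eqref{local}. Moreover, the points of $\Gamma^-(\zeta,w)$ are generically distinct, so $\sigma(\Omega^-)$ has no open subset in common with $V'$.

\emph{Step 3: the filling.} Let $\widehat X$ be the set of irreducible analytic germs of dimension $n+1$ in $\C^N\times\Delta$ that are contained in $V\cup X$. Away from $X$ this is the normalization of $V$. By \eqref{local}, over $\Omega$ it is the disjoint union of $\sigma(\Omega^-)$ and the normalization of $V'$. Thus $\widehat X$ is a normal complex space, and the pieces $\sigma(\Omega^-\cup H)$ attach $X$ to it as a smooth boundary. The natural map $\widehat X\cup X\to V\cup X$ is proper with finite fibres. Hence $w$ is proper on $\widehat X\cup X$.

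It remains to prove that $\widehat X$ is Stein. Choose a smooth function $\varrho$ that is negative on $\widehat X$, vanishes simply on $X$, and equals $-1$ outside a closed collar of $X$ on which $(z,w)$ is an immersion. Over a compact subset of $\Delta$, pseudoconvexity of $X$ gives
\[
\partial\bar\partial\varrho(\xi,\bar\xi)\ge
-C\big(|\varrho|\,|\xi|^2+|\partial\varrho(\xi)|\,|\xi|\big)
\]
in the collar. The complex Hessian of $-\log(-\varrho)$ is therefore at least $-C'|\xi|^2$ there. If $\psi$ is convex and increases rapidly enough, then
\[
-\log(-\varrho)+\psi\big(|z|^2+(1-|w|^2)^{-1}\big)
\]
is a plurisubharmonic exhaustion of $\widehat X$. A complex space that has a continuous plurisubharmonic exhaustion and a holomorphic map to Euclidean space with discrete fibres is Stein \cite{AN}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Lempert's theorem \cite{Lempert} states that if $f$ is a CR embedding of a compact strictly pseudoconvex three-manifold in $\C^2$, then every sufficiently close embeddable CR structure has a CR embedding in $\C^2$ close to $f$. All leaves are embeddable by Theorem~\ref{A}. So the components of the given embedding are limits of CR functions on nearby leaves, and they extend by Theorem~\ref{B}(b). The extension embeds all leaves close to $M_a$.
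\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
(a) On $S^3\subset\C^2$ let $Z=\bar z_2\partial_{z_1}-\bar z_1\partial_{z_2}$, and let $T$ generate the action $z\mapsto e^{it}z$. Then $[Z,\bar Z]=-iT$ and $[T,Z]=-2iZ$. Put $\mu(w)=h(w)e^{|w|^2-1}$. On $X=S^3\times\Delta$, let $T^{0,1}X$ be spanned by
\[
\bar Z_\mu=\bar Z+\mu Z,\qquad \bar Y=\partial_{\bar w}-\frac i4\,wT .
\]
Since $\partial_{\bar w}\mu=w\mu$, we have $[\bar Y,\bar Z_\mu]=\frac w2\bar Z_\mu$. So the structure is integrable, and $w$ is a CR function. Furthermore,
\[
[Z_\mu,\bar Z_\mu]=-i(1-|\mu|^2)T,\qquad [Y,\bar Y]=-\frac i2T,
\]
and $[Y,\bar Z_\mu]$ is a combination of $Z$ and $\bar Z$. Hence $X$ is strictly pseudoconvex. If $h(a)=0$, the leaf $M_a$ is the standard sphere. Otherwise it is Rossi's sphere, which is not embeddable \cite{Rossi}, \cite[Chapter~12]{CS}.

(b) We use a jump in the sections of a line bundle, as in \cite{CL}. Let $R$ be a compact Riemann surface of genus two. The effective line bundles of degree one form a curve in the surface $\operatorname{Pic}^1(R)$. A small disc transverse to this curve gives a holomorphic line bundle $\mathcal N$ near $R\times\overline\Delta$ whose restriction $\mathcal N_w$ has a nonzero section only for $w=0$.

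Choose a metric on $\mathcal N$ with positive curvature along $R$, and multiply it by $e^{-A|w|^2}$. For large $A$ the curvature is positive on $R\times\Delta$, so the unit circle bundle $X$ of $\mathcal N^*$ is a strictly pseudoconvex family. Its leaves are embedded by the sections of two consecutive high powers of $\mathcal N_w$. A nonzero section of $\mathcal N_0$ defines a CR function on $M_0$. If it extended, the Fourier component of degree one of the extension would give nonzero sections of $\mathcal N_w$ for small $w\neq0$.

(c) Let $X=\{(z,w)\in\C^2\times\Delta:|z|^2=e^{|w|^2}\}$, and let $u$ be a smooth CR function on $X$. Its Fourier components $u_k(z,w)$ under $z\mapsto e^{it}z$ are homogeneous polynomials of degree $k\ge0$ in $z$, with coefficients holomorphic in $w$. Fix $\rho<1$. The $u_k$ are uniformly bounded on the set where $|w|=\rho$ and $|z|^2=e^{\rho^2}$. By the maximum principle they are uniformly bounded for $|w|\le\rho$ and $|z|^2\le e^{\rho^2}$. For $|a|<\rho$, the restriction of $u$ to $M_a$ therefore extends holomorphically to a strictly larger ball. Such functions have infinite codimension among the smooth CR functions on $M_a$.
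\end{proof}

\appendix

\section{Functional Analysis and Regularization}

We collect here three general facts used above.

\begin{lem}\label{smoothing}
A smooth family that is bounded from $H^{-s}$ to $H^s$ for every $s$, locally uniformly in $w$, is smoothing.
\end{lem}

\begin{proof}
Let $e_j$ be an orthonormal basis of eigenforms of $\Lambda$, with eigenvalues $\lambda_j$, and put $a_{jk}(w)=(A_we_j,e_k)$. On a closed disc, $\|a_{jk}\|_{C^0}$ decreases faster than any power of $\lambda_j\lambda_k$, and each norm $\|a_{jk}\|_{C^l}$ grows at most polynomially. The inequality
\[
\|a\|_{C^l}^2\le C_l\|a\|_{C^0}\|a\|_{C^{2l}}
\]
shows that every $C^l$ norm decreases rapidly. So the eigenform expansion of the kernel converges in $C^\infty$.
\end{proof}

\begin{lem}\label{regularize}
Let $s\le r$ be real and put $\Lambda_\delta=(\Lambda^s+\delta\Lambda^r)^{-1}$ for $\delta>0$. Then $\|\Lambda_\delta v\|$ increases to $\|v\|_{-s}$ as $\delta\to0$. The following estimates hold uniformly in $\delta$.
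\begin{enumerate}
\item[(a)] If $A$ is bounded on $H^{-s}$ and on $H^{-r}$, then $\|\Lambda_\delta Av\|\lesssim\|\Lambda_\delta v\|$.
\item[(b)] If $A$ is a first order differential operator, then $\|[A,\Lambda_\delta]v\|\lesssim\|\Lambda_\delta v\|$.
\end{enumerate}
\end{lem}

\begin{proof}
The first statement follows from the spectral theorem. The operators $C_1=\Lambda_\delta\Lambda^s$ and $C_2=\delta\Lambda_\delta\Lambda^r$ are contractions of $L^2$ with sum $I$, and
\[
\Lambda_\delta A\Lambda_\delta^{-1}=C_1\Lambda^{-s}A\Lambda^s+C_2\Lambda^{-r}A\Lambda^r .
\]
This proves (a). For (b), subtract $A=C_1A+C_2A$. The operators $\Lambda^{-s}A\Lambda^s-A$ and $\Lambda^{-r}A\Lambda^r-A$ have order zero, because $\Lambda$ has scalar principal symbol.
\end{proof}

\begin{thm}[{\cite[26.1]{MV}}]\label{surjective}
A continuous linear map $A\colon\mathcal E\to\mathcal F$ between Fr\'echet spaces is onto if and only if the inverse image, under the transpose of $A$, of every equicontinuous subset of $\mathcal E'$ is an equicontinuous subset of $\mathcal F'$.
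\end{thm}

\end{document}
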